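\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Spontaneous bursts of point vortices]{Spontaneous bursts of point vortices\\ in the zero-noise limit}
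\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three point vortices are placed at the same point and perturbed by independent Brownian motions of size $\epsilon$. We prove that if their intensities satisfy Gr\"obli's condition, the system converges in law as $\epsilon\to0$ to a random self-similar burst. The orientation of the burst is uniform, and we compute the distribution of its shape explicitly. For other intensities with no vanishing partial sum there is no burst. The convergence persists inside an arbitrary configuration of vortices. Every configuration is thus the initial datum of an intrinsically stochastic, energy dissipating weak solution of the 2-dimensional Euler equations which is a true zero-noise limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the vorticity of a planar ideal fluid is concentrated at points $z_1,\dots,z_N\in\C$, with intensities $\xi_1,\dots,\xi_N\neq0$, Euler's equations reduce to the Helmholtz--Kirchhoff system
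\begin{equation}\label{eq:pv}
\dot z_j=\sum_{k\ne j}\xi_kK(z_j-z_k),\qquad K(z)=\frac{i}{2\pi\bar z}.
\end{equation}
It has been known since Gr\"obli (see \cite{Aref,GS}) that three vortices with
\begin{equation}\label{eq:grobli}
\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3=0
\end{equation}
can collapse to a point in finite time, or \emph{burst} out of one. The bursts form a two-parameter family, indexed by the shape and the orientation of the vortex triangle.

Grotto and Pappalettera \cite{GP} showed that any vortex of any configuration can burst into three, and deduced that weak solutions of Euler's equations in the sense of Schochet \cite{Schochet} are not unique. By prescribing bursts at random times they obtained \emph{intrinsically stochastic} solutions. The randomness of these solutions is an input of the construction. They also raised the problem of selecting the dynamics at a singularity through the limit $\epsilon\to0$ of a stochastic perturbation. The classical perturbation is
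\begin{equation}\label{eq:sde}
dz_j=\sum_{k\ne j}\xi_kK(z_j-z_k)\,dt+\epsilon\,dB_j,
\end{equation}
with independent planar Brownian motions $B_j$. This is the particle model of the Navier--Stokes equations with viscosity $\epsilon^2/2$, see \cite{FHM}.

The regularisations studied so far do not produce a definite law on bursts. If \eqref{eq:sde} starts from a triangle that is about to collapse, the vortices reopen along a burst with the incoming energy, but its orientation keeps turning with $\log\epsilon$ and the law does not converge in general. This was observed numerically by Grotto, Romito and Viviani \cite{GRV} and proved by Grotto and Viviani \cite{GV}. For the Navier--Stokes equations a single Dirac mass evolves into the Lamb--Oseen vortex and does not burst \cite{GG}, while Dolce and Tirotta \cite{DT} reach \emph{any} given burst in the inviscid limit by preparing the data accordingly.

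We consider instead \eqref{eq:sde} started exactly at the singularity. By results of Osada \cite{O85,O87} this process is well defined, and it is the limit of the processes started from small triangles of arbitrary shape, so there is no datum to prepare. Theorems \ref{thm:three} and \ref{thm:many} prove the following: \emph{if some vortices of an arbitrary configuration are replaced by coincident triples satisfying \eqref{eq:grobli}, then the solution of \eqref{eq:sde} converges in law as $\epsilon\to0$. In the limit each triple bursts at time $0$ with probability one, independently of the others, with a uniform orientation and with a shape whose law is explicit and has no atoms.} No subsequence and no renormalisation of the angle are needed. Condition \eqref{eq:grobli} is sharp, see Proposition \ref{prop:nonres}.

For instance, take the intensities $\frac23\Gamma,\frac23\Gamma,-\frac13\Gamma$ used in \cite{GP}, with $\Gamma>0$. The angle $\theta$ from $z_2-z_1$ to $z_3-\frac12(z_1+z_2)$ has the limit density
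\begin{equation}\label{eq:symlaw}
\frac9\pi\,\frac{\sin^22\theta}{5-3\cos2\theta}\,\mathbf 1_{\set{\sin2\theta<0}},
\end{equation}
and
\begin{equation}\label{eq:symrate}
\lim_{\epsilon\to0}\E|z_1(t)-z_2(t)|^2=\frac{8(5\log2-3)}{3\pi^2}\,\Gamma t .
\end{equation}

This is a selection theorem in the spirit of Bafico and Baldi \cite{BB}, but the mechanism is different. At a H\"older singularity the noise dominates for a short time and the drift takes over afterwards. Here noise and drift have the same scaling, so the noise is weak at every scale but has acted over infinitely many scales by any positive time. Nor is the limit the physical measure of a chaotic attractor, as in \cite{DMR}: the system is integrable, and the bursts form a neutral family parametrised by the energy.

The proof rests on the fact that under \eqref{eq:grobli} the energy is both scale invariant and a local martingale. Its mean local time is therefore the same at every level. At energies that carry no burst the triangle stays microscopic and these levels are crossed very quickly, which forces the process to be in a burst almost all the time. Some energies carry two bursts. We find how the local time is shared between them by a concavity argument, together with the analysis of a boundary layer of width $\epsilon^{4/5}$ at the equilateral triangles. The outcome resembles the gluing conditions of Freidlin and Wentzell \cite{FW}.

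Section \ref{sec:three} treats three vortices and Section \ref{sec:many} treats general configurations. In Section \ref{sec:weak} we interpret the limit as a weak solution of Euler's equations, and we discuss residual diffusivity and dissipation of energy. Some computations are postponed to Appendix \ref{app}.

\subsection{Notation}
We identify $\R^2=\C$ and write $\T=\R/2\pi\mathbb Z$. The set of configurations in which two vortices coincide is denoted by $\triangle$. We always take $0<\epsilon\le1$. Positive constants $c,C$ may change from line to line, and they do not depend on $\epsilon$ unless we say so.

\section{Three Brownian Vortices Starting from a Single Point}\label{sec:three}

We use the following result of Osada \cite{O85,O87}.

\begin{prop}\label{prop:osada}
Let $\xi\in\R^N$ and $\epsilon>0$. There is a Markov family $(\PP^\epsilon_x)_{x\in\C^N}$ of laws on continuous paths whose transition density is jointly continuous for $t>0$ and is bounded by $Ct^{-N}e^{-|x-x'|^2/Ct}$, with $C=C(\epsilon,\xi)$. For $x\notin\triangle$, $\PP_x^\epsilon$ is the law of the unique solution of \eqref{eq:sde} started at $x$, and this solution never meets $\triangle$.
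\end{prop}

The continuity and the Gaussian bound make $x\mapsto\PP^\epsilon_x$ weakly continuous. If $x\in\triangle$, the process has a density at each positive time, so by the Markov property it avoids $\triangle$ and solves \eqref{eq:sde} on $(0,\infty)$. Conversely, a continuous process started at $x$ with these two properties has law $\PP^\epsilon_x$: condition at time $s$ and let $s\downarrow0$. In particular $\PP_0^\epsilon$ is invariant under rotations and under the scalings $z(t)\mapsto\lambda^{-1}z(\lambda^2t)$.

After relabelling, intensities satisfying \eqref{eq:grobli} can be written as
\begin{equation}\label{eq:pq}
(\xi_1,\xi_2,\xi_3)=2\pi\kappa\,(p,q,-pq),\qquad p+q=1,\quad p\ge q>0,\quad\kappa\ne0 .
\end{equation}
We take $\kappa=1$. The general case follows by replacing $t$ with $|\kappa|t$, and by complex conjugation if $\kappa<0$. Define the relative coordinates $y=(\zeta,\eta)$, the size $r$ and the \emph{shape} $w$ by
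\[
\zeta=z_2-z_1,\qquad \eta=z_3-pz_1-qz_2,\qquad r=|y|,\qquad w=\eta/\zeta .
\]
Binary collisions correspond to $w\in\set{p,-q,\infty}$. Put $R=\sqrt{1-pq}$ and
\begin{gather*}
H(w)=p\log|w+q|+q\log|w-p|,\qquad F(w)=\frac p{w+q}+\frac q{w-p},\\
a(w)=2\im(wF),\qquad b(w)=\re(wF),\\
S(w)=1+|w-p|^2+|w+q|^2,\qquad D(w)=|F|^2S.
\end{gather*}
The function $H$ is a positive multiple of the Hamiltonian. Its only critical point is $w=p-q$, with critical value $h_*=p\log p+q\log q$. The next lemma describes the classical circle of self-similar shapes \cite{Aref,GS,GV}. It is checked in Appendix \ref{app}.

\begin{lemma}\label{lem:circle}
Along solutions of \eqref{eq:pv},
\begin{equation}\label{eq:reduced}
\frac d{dt}|\zeta|^2=a(w),\qquad \frac d{dt}\arg\zeta=\frac{b(w)}{|\zeta|^2},\qquad \dot w=\frac{i\bar F\,(R^2-|w|^2)}{|\zeta|^2},
\end{equation}
and both $H(w)$ and $I=|\eta|^2-R^2|\zeta|^2$ are conserved.

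On the circle $w=Re^{i\theta}$ we have $b>0$ and $dH/d\theta=-a/2$. The function $a$ has four zeros on the circle, all simple: the collinear shapes $\pm R$, and the equilateral shapes $e_\pm=\frac12(p-q\pm i\sqrt3)$, at which $H=0$. It is positive exactly on the open counterclockwise arcs $A_1$, from $e_-$ to $R$, and $A_2$, from $e_+$ to $-R$. The values $h_1=H(R)$ and $h_2=H(-R)$ satisfy $h_*<h_1\le h_2<0$, and $h_1=h_2$ if and only if $p=q$.
\end{lemma}

Thus $H$ maps $A_k$ diffeomorphically onto $(h_k,0)$. Each $w\in A_1\cup A_2$ and $\vartheta\in\T$ give a self-similar burst
\begin{equation}\label{eq:burst}
y^{w,\vartheta}(t)=\sqrt{a(w)t}\;\exp\Big(i\vartheta+i\frac{b(w)}{a(w)}\log t\Big)\,(1,w).
\end{equation}
For $h_1<h<0$ define the weights
\begin{equation}\label{eq:weights}
\varphi_2(h)=\begin{cases}\frac12\,(1-h/h_2)_+&\text{if }p>q,\\ \frac12&\text{if }p=q,\end{cases}
\qquad\varphi_1=1-\varphi_2 .
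\end{equation}
Let $\mu$ be the probability measure on $A_1\cup A_2$ given by
\begin{equation}\label{eq:mu}
\mu(dw)=\mathrm{const}\cdot\varphi_k(H(w))\,\frac{a(w)^2}{D(w)}\,|dw|\qquad\text{on }A_k,
\end{equation}
with the same constant on both arcs. The main result of this section is the following.

\begin{thm}\label{thm:three}
Let $z^\epsilon$ have law $\PP_0^\epsilon$, with intensities $2\pi(p,q,-pq)$. As $\epsilon\to0$, $z^\epsilon$ converges in law in $C([0,\infty),\C^3)$. The limit has centre of vorticity $0$ and relative coordinates $y^{w,\vartheta}$, where $w$ has law $\mu$ and $\vartheta$ is uniform on $\T$ and independent of $w$.
\end{thm}

\subsection{A Stationary Problem}
The relative coordinates form a diffusion on $\R^4$ with generator $v\cdot\nabla+\frac{\epsilon^2}2\Delta$. The drift $v$ is divergence-free and homogeneous of degree $-1$. The symbol $\Delta$ stands for $\sum_j\Delta_{z_j}$ acting on functions of $y$, which is elliptic with constant coefficients. The following bounds do not require \eqref{eq:grobli}, and in them $y$ may be any linear coordinates for the relative positions.

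\begin{lemma}\label{lem:apriori}
Suppose that no partial sum of $\xi_1,\xi_2,\xi_3$ vanishes. There is a smooth positive function $U$ on $\R^4\setminus\set0$, homogeneous of degree $2$, such that $v\cdot\nabla U$ extends to a bounded continuous function on $\R^4\setminus\set0$ which vanishes on $\triangle$. From any initial point $y_0$, and for every integer $n\ge1$,
\[
\E|y(t)|^{2n}\le C_n(|y_0|^2+t)^n,\qquad \E\sup_{s\le t}|y(s)|^2\le C(|y_0|^2+t).
\]
Moreover the density of $y(t)$ is at most $C(\epsilon^2t)^{-2}$.
\end{lemma}

\begin{proof}
Let $c_{ij}$ be the centre of vorticity of the pair $i,j$, and let $k$ be the third index. Then
\[
\frac d{dt}(z_k-c_{ij})=\frac{\xi_1+\xi_2+\xi_3}{\xi_i+\xi_j}\big(\xi_iK(z_k-z_i)+\xi_jK(z_k-z_j)\big).
\]
This is smooth near $\set{z_i=z_j\neq z_k}$, and on that set it is orthogonal to $z_k-c_{ij}$. So any $U$ that equals $|z_k-c_{ij}|^2$ in a conical neighbourhood of each binary collision has the stated properties. The generator applied to $U^n$ is at most $C_nU^{n-1}$. The moment bounds follow by induction from It\^o's formula, and the bound on the supremum from Doob's inequality.

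For a smooth bounded divergence-free drift, the density bound is Nash's estimate \cite{Nash,CL}, whose constant does not depend on the drift. Apply it to a radial mollification of $K$, which agrees with $K$ outside a small disc. The bound passes to the limit if $y_0\notin\triangle$, because there are no collisions. It extends to all $y_0$ by weak continuity.
\end{proof}

Let $\Pi_\epsilon$ be the law of $y(1)$ under $\PP_0^\epsilon$. By scaling it is the law of $y(t)/\sqrt t$ for every $t>0$. It\^o's formula for $f(y(t)/\sqrt t)$ on $[1,2]$ gives
\begin{equation}\label{eq:stat}
\int\LL f\,d\Pi_\epsilon=0,\qquad \LL=v\cdot\nabla-\frac12\,y\cdot\nabla+\frac{\epsilon^2}2\Delta,
\end{equation}
whenever $f$ is smooth off $\triangle$ and $|f|+|\nabla f|^2+|\LL f|$ is $\Pi_\epsilon$-integrable. Since $\Pi_\epsilon$ has a bounded density on $\R^4$ and finite moments, it is enough that $|f|+r|\nabla f|+r^2|\LL f|\le C(1+|\log r|+r^n)$ for some $n$. All the test functions below satisfy this.

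\subsection{The Local Time of the Energy}
We return to the intensities $2\pi(p,q,-pq)$. The shape $w$ is holomorphic in $(z_1,z_2,z_3)$, with gradient $\zeta^{-1}(w-p,-w-q,1)$. Hence on functions of $w$ the operator $\Delta$ acts as $S|\zeta|^{-2}\Delta_w$. Since $H$ is harmonic, conserved and scale invariant,
\[
\LL\,g(H)=\frac{\epsilon^2}2\,\Lambda\,g''(H),\qquad\text{where}\quad\Lambda=\frac{D(w)}{|\zeta|^2}.
\]

\begin{lemma}\label{lem:loctime}
There is $c_\epsilon>0$ such that the image under $H$ of the measure
\[
m_\epsilon=c_\epsilon^{-1}\Lambda\,\Pi_\epsilon
\]
is Lebesgue measure on $\R$.
\end{lemma}

\begin{proof}
Where $H$ is bounded, $w$ stays in a compact subset of $\C\setminus\set{p,-q}$ and $\Lambda\le Cr^{-2}$. So the image of $\Lambda\Pi_\epsilon$ is a non-zero Radon measure on $\R$. By \eqref{eq:stat} with $f=g(H)$ and $g\in C_c^\infty(\R)$, its second derivative vanishes. An affine function that is non-negative on all of $\R$ is constant.
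\end{proof}

We will show that $c_\epsilon$ is bounded above and below. The next lemma then says that the energies which carry no burst are negligible.

\begin{lemma}\label{lem:outside}
For all $\delta,\beta>0$ there is $C$ such that
\begin{equation}\label{eq:outside}
\Pi_\epsilon\big(H\notin[h_1-\delta,\delta]\big)\le\beta+C\epsilon^2c_\epsilon .
\end{equation}
For $M\geq1$ and Borel subsets $E$ of a fixed compact interval of $(h_*,\infty)$,
\begin{equation}\label{eq:inside}
\Pi_\epsilon(H\in E)\le CM^{-2}+CM^2c_\epsilon|E| .
\end{equation}
In particular $\inf_\epsilon c_\epsilon>0$.
\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ near $[h_1,0]$ and to $1$ outside $[h_1-\delta,\delta]$. Then $\chi(H)$ is smooth on $\R^4\setminus\set0$ and homogeneous of degree $0$. It vanishes near the circle $|w|=R$, so $r^2\le C|I|$ on its support. For $f=I^2\chi(H)^4$ we have $v\cdot\nabla f=0$, $y\cdot\nabla f=4f$ and $|\Delta f|\le Cr^2\chi^2\le C\sqrt f$. Hence \eqref{eq:stat} gives
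\[
\int f\,d\Pi_\epsilon\le C\epsilon^2\Big(\int f\,d\Pi_\epsilon\Big)^{1/2}.
\]
So $\int f\,d\Pi_\epsilon\le C\epsilon^4$, and therefore $\Pi_\epsilon(\chi(H)=1,\ r>M\epsilon)\le CM^{-4}$. Fix $M$ so that this is at most $\beta/2$.

Let $O$ be a neighbourhood of $\set{p,-q,p-q,\infty}$ in the Riemann sphere. By the density bound of Lemma \ref{lem:apriori},
\[
\Pi_\epsilon(r\le M\epsilon,\ w\in O)\le CM^4\,\big|\set{r\le1,\ w\in O}\big|,
\]
which is at most $\beta/2$ if $O$ is small. Outside $O$ the function $H$ is bounded and $\Lambda\ge cr^{-2}$. Lemma \ref{lem:loctime} then gives $\Pi_\epsilon(r\le M\epsilon,\ w\notin O)\le C\epsilon^2c_\epsilon$. This proves \eqref{eq:outside}.

For \eqref{eq:inside}, use $\Pi_\epsilon(r>M)\le CM^{-2}$, and $\Lambda\ge cM^{-2}$ on $\set{H\in E,\ r\le M}$. Finally, add \eqref{eq:outside} to \eqref{eq:inside} with $E=[h_1-\delta,\delta]$, for $\delta,\beta$ small and $M$ large. This gives $1\le\frac12+Cc_\epsilon$.
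\end{proof}

\subsection{A Conformal Coordinate System}
Let $\Theta$ be the harmonic conjugate of $H$, so that $H+i\Theta=p\log(w+q)+q\log(w-p)$. Put $V=(R^2-|w|^2)/S$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:conformal}
The map $w\mapsto(H,\Theta)$ is a conformal diffeomorphism from $\set{H>h_*}$ onto $(h_*,\infty)\times\T$. On functions of $(H,\Theta)$ we have $\LL=\Lambda\A_\epsilon$, where
\[
\A_\epsilon=V\partial_\Theta+\frac{\epsilon^2}2(\partial_H^2+\partial_\Theta^2).
\]
The function $V$ is even in $\Theta$. The circle $|w|=R$ is a graph $H=\gamma(\Theta)$ with $\gamma'=-a/2b$, and $V$ is the product of $\gamma(\Theta)-H$ and a smooth positive function.
\end{lemma}

Consequently
\begin{equation}\label{eq:statm}
\int\A_\epsilon f\,dm_\epsilon=0\qquad\text{for all }f\in C_c^\infty\big((h_*,\infty)\times\T\big).
\end{equation}
The attracting zeros of the vector field $V\partial_\Theta$ are those where $\gamma'<0$, that is, the points of $A_1\cup A_2$. The equilateral shapes are at $(0,\pm\Theta_0)$ for some $\Theta_0$, and they are non-degenerate maxima of $\gamma$.

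\begin{lemma}\label{lem:repel}
Let $J$ be an open interval and let $Y(h,\alpha)$ be smooth on $J\times\T$. Suppose that each $Y(h,\cdot)$ has a zero, and that $\partial_\alpha Y\neq0$ and $\partial_hY\ne0$ at all zeros. Let $\iota\in\set{0,1}$ and $\sigma_n\to0$. Let $\nu_n$ be measures on $J\times\T$ whose $h$-marginal is Lebesgue measure and which satisfy
\[
\int\Big(Y\partial_\alpha f+\frac{\sigma_n^2}2(\partial_h^2f+\iota\,\partial_\alpha^2f)\Big)d\nu_n=0\qquad\text{for all }f\in C_c^\infty(J\times\T).
\]
Then every vague limit point of $\nu_n$ is carried by $\set{Y=0,\ \partial_\alpha Y<0}$.
\end{lemma}

Fix a sequence $\epsilon\to0$ along which the $(H,\Theta)$-marginal of $m_\epsilon$ converges vaguely. Apply Lemma \ref{lem:repel} with $Y=V$ on $(h_1,h_2)$ and on $(h_2,0)$. On $\set{h_1<H<0}$ the limit is then carried by $A_1\cup A_2$. It has the form $\hat\varphi_k(h)\,dh$ on $A_k$, where
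\begin{equation}\label{eq:sum}
\hat\varphi_k\geq0,\qquad\hat\varphi_1+\hat\varphi_2=1,\qquad\hat\varphi_2=0\ \text{ on }(h_1,h_2).
\end{equation}

\subsection{The Weights of the Two Arcs}
The aim of this paragraph is the following identification.

\begin{prop}\label{prop:weights}
The functions $\hat\varphi_k$ coincide almost everywhere with the weights \eqref{eq:weights}.
\end{prop}

Write $\rho=-H$, and let $\Theta=\Theta_k(\rho)$ be the equation of $A_k$. We first show that almost no mass leaks out of an arc, as long as $\rho\gg\epsilon^{4/5}$.

\begin{lemma}\label{lem:trap}
Fix $k\in\set{1,2}$ and $0<\rho_0<|h_k|$. There are $\delta>0$ and a smooth function $\Psi_k:\set{0<\rho<\rho_0}\to[0,1]$ with the following properties. It equals $1$ where $|\Theta-\Theta_k(\rho)|\le\delta\sqrt\rho$, and it vanishes on the other arc. For every $s>0$ and every smooth $g\ge0$ with compact support in $[s,\rho_0)$,
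\begin{equation}\label{eq:trap}
\int g''(\rho)\,\Psi_k\,dm_\epsilon\le C\norm{g'}_\infty\,\epsilon^2s^{-5/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho_0<\rho_0'<|h_k|$ and work on $0<\rho\le\rho_0'$. By the Morse lemma $\Theta_k$ is a smooth function of $\sqrt\rho$, and $\gamma'(\Theta_k)\le-c\sqrt\rho$. Put $x=(\Theta-\Theta_k(\rho))/\sqrt\rho$. If $\delta$ is small, the set $\set{|x|\le3\delta}$ misses the other arc, and $\gamma'\le-c\sqrt\rho$ on it. Hence on this set
\begin{equation}\label{eq:xest}
x\,V\partial_\Theta x\le-c\sqrt\rho\,x^2,\qquad|\nabla x|\le C\rho^{-1},\qquad|\nabla^2x|\le C\rho^{-2},
\end{equation}
where the derivatives are taken in $(H,\Theta)$.

Let $\mathcal N=\set{\delta\le|x|\le2\delta}$. Choose smooth even functions $\psi,\tilde\psi\geq0$, non-increasing in $|x|$, as follows. The function $\psi$ equals $1$ for $|x|\le\delta$ and $0$ for $|x|\ge2\delta$. The function $\tilde\psi$ is supported in $|x|<3\delta$ and has $|\tilde\psi'|\ge c$ for $\delta\le|x|\le2\delta$. Set $\Psi_k=\psi(x)$.

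For $s\le\rho_0$, apply \eqref{eq:statm} to $\chi(\rho/s)\tilde\psi(x)$, where $\chi\ge0$ is a fixed cut-off equal to $1$ on $[\frac12,1]$ and supported in $(\frac14,\rho_0'/\rho_0)$. By \eqref{eq:xest} the drift term is non-negative, and it is at least $c\sqrt s$ on $\mathcal N\cap\set{s/2\le\rho\le s}$. The second order term is $O(\epsilon^2s^{-2})$, on a set of $m_\epsilon$-measure $O(s)$. Thus
\begin{equation}\label{eq:annulus}
m_\epsilon\big(\mathcal N\cap\set{s/2\le\rho\le s}\big)\le C\epsilon^2s^{-3/2}.
\end{equation}

Now apply \eqref{eq:statm} to $g(\rho)\Psi_k$. The drift term is again non-negative, and $g\le\norm{g'}_\infty\rho$. Dividing by $\epsilon^2/2$ we get
\[
\int g''\Psi_k\,dm_\epsilon\le C\int_{\mathcal N}\Big(\frac{|g'|}\rho+\frac g{\rho^2}\Big)dm_\epsilon\le C\norm{g'}_\infty\int_{\mathcal N\cap\set{s\le\rho\le\rho_0}}\frac{dm_\epsilon}\rho .
\]
Summing \eqref{eq:annulus} over dyadic intervals gives \eqref{eq:trap}.
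\end{proof}

At depth $\rho\approx\epsilon^{4/5}$ the two arcs do exchange mass. They are not symmetric to each other when $p\neq q$. However, a symmetry appears once the layer is magnified.

\begin{lemma}\label{lem:layer}
Let $\beta\in C_c^\infty(1,2)$ be non-negative with integral $1$. For $Q\geq 1$ put $\lambda=Q\epsilon^{4/5}$. Then, for $k=1,2$,
\[
\liminf_{Q\to\infty}\ \liminf_{\epsilon\to0}\int\lambda^{-1}\beta(\rho/\lambda)\,\Psi_k\,dm_\epsilon\ge\frac12 .
\]
\end{lemma}

\begin{proof}
\emph{The limit equation.} Expand $-V=W_0(\Theta)+HW_1(\Theta)+O(H^2)$. By Lemma \ref{lem:conformal}, $W_0\ge0$ vanishes only at $\pm\Theta_0$, and near these points
\[
W_0(\Theta)\sim k_0(\Theta\mp\Theta_0)^2,\qquad W_1(\pm\Theta_0)=k_1 .
\]
The constants $k_0,k_1>0$ are the same at the two points, because $V$ is even in $\Theta$. Introduce coordinates $(h,\alpha)\in\R\times\T$ by
\[
h=\frac{k_1H}\lambda,\qquad\frac{d\alpha}{d\Theta}=-\frac{\omega_\lambda}{\lambda+W_0},\qquad\alpha(\Theta_0)=0,
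\]
where $\omega_\lambda$ is chosen so that $\alpha$ makes exactly one turn. Since $\int_\T(\lambda+W_0)^{-1}d\Theta\sim2\pi/\sqrt{k_0\lambda}$, we have $\omega_\lambda\sim\sqrt{k_0\lambda}$ as $\lambda\to0$.

Put $u_\pm=-\sqrt{k_0/\lambda}\,(\Theta\mp\Theta_0)$. For bounded $u_+$ we have $\alpha=\arctan u_++o(1)$, and for bounded $u_-$ we have $\alpha=\pi+\arctan u_-+o(1)$. Since $\alpha$ is monotone, it follows that $\lambda/(\lambda+W_0)-\cos^2\alpha\to0$ uniformly on $\T$. Therefore, uniformly for bounded $h$,
\[
\frac V{\omega_\lambda}\frac{d\alpha}{d\Theta}=1+\Big(\frac{hW_1}{k_1}-1\Big)\frac\lambda{\lambda+W_0}+O(\lambda)\ \longrightarrow\ Y(h,\alpha)=\sin^2\alpha+h\cos^2\alpha .
\]
For the second order terms, with $Q$ fixed,
\[
\frac{\epsilon^2k_1^2}{\lambda^2\omega_\lambda}\to\sigma^2:=\frac{k_1^2}{\sqrt{k_0}}\,Q^{-5/2},\qquad
\frac{\epsilon^2}{\omega_\lambda}\Big(\Big|\frac{d\alpha}{d\Theta}\Big|^2+\Big|\frac{d^2\alpha}{d\Theta^2}\Big|\Big)\le\frac{C\epsilon^2}{\lambda^{3/2}}\to0 .
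\]
Let $\nu$ be a vague limit point of the image of $k_1\lambda^{-1}m_\epsilon$ under $(h,\alpha)$. Its $h$-marginal is Lebesgue measure. Dividing \eqref{eq:statm} by $\omega_\lambda$ and passing to the limit gives, in the sense of distributions,
\begin{equation}\label{eq:layer}
\frac{\sigma^2}2\partial_h^2\nu-\partial_\alpha(Y\nu)=0\qquad\text{on }\R\times\T .
\end{equation}

\emph{Uniqueness.} The fields $\partial_h$, $Y\partial_\alpha$ and $[\partial_h,Y\partial_\alpha]=\cos^2\alpha\,\partial_\alpha$ span the tangent space at every point. By H\"ormander's theorem \cite{Hor}, $\nu$ has a smooth density $n$. By Bony's maximum principle \cite{Bony}, the zero set of $n$ is invariant under the flow of $\partial_h$ and under the forward flow of $-Y\partial_\alpha$. Since $Y(1,\cdot)=1$, a single zero would force $n\equiv0$. Hence $n>0$.

Let $\tilde n$ be the density of a second solution with the same marginal. Then
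\[
\frac{\sigma^2}2\partial_h^2\sqrt{n\tilde n}-\partial_\alpha\big(Y\sqrt{n\tilde n}\big)=-\frac{\sigma^2}8\sqrt{n\tilde n}\,\Big|\partial_h\log\frac n{\tilde n}\Big|^2 .
\]
So $h\mapsto\int_\T\sqrt{n\tilde n}\,d\alpha$ is concave and positive on $\R$. It is therefore constant, and $n/\tilde n$ does not depend on $h$. Now \eqref{eq:layer} gives $Y\partial_\alpha(n/\tilde n)=0$. Taking $h=1$ shows that $n/\tilde n$ is constant, so $n=\tilde n$.

\emph{Conclusion.} The solution $\nu=\nu_Q$ is unique, so it inherits the invariance of $Y$ under $\alpha\mapsto\alpha+\pi$. For $h<0$ the attracting zeros of $Y$ are the two curves on which $\tan\alpha=-\sqrt{-h}$, and this translation exchanges them. Since $\sigma\to0$ as $Q\to\infty$, Lemma \ref{lem:repel} shows that on $\set{h<0}$ the measures $\nu_Q$ converge to $\frac12\,dh$ on each of the two curves.

As $\epsilon\to0$, the arc $A_k$ converges in the coordinates $(h,\alpha)$ to one of these curves. For $\lambda<\rho<2\lambda$, the set $\set{\Psi_k=1}$ contains all the points whose coordinate $u_\pm$ is within $\delta\sqrt{k_0}$ of that of the arc. So for small $\epsilon$ it contains a neighbourhood of the relevant piece of the curve, and this neighbourhood does not depend on $Q$. The lemma follows.
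\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Letting $\epsilon\to0$ in \eqref{eq:trap} with $g$ fixed shows that $\hat\varphi_k$ is concave on $(h_k,0)$, after modification on a null set. Being bounded, it has a limit $\hat\varphi_k(0^-)$.

Let $\Phi_\lambda$ vanish near $0$ and satisfy $\Phi_\lambda''(\rho)=\lambda^{-1}\beta(\rho/\lambda)$. Then $0\le\Phi_\lambda'\le1$, and for $\rho\ge2\lambda$ we have $\Phi_\lambda'=1$ and $\Phi_\lambda=\rho+O(\lambda)$. Let $\chi(\rho)=\chi_0(\rho/\rho_1)$, where $\chi_0\ge0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and $2\rho_1<\rho_0$. For $g=\Phi_\lambda\chi$ and $s=\lambda$, the right-hand side of \eqref{eq:trap} is at most $CQ^{-5/2}$. Let $\epsilon\to0$ and then $Q\to\infty$. By Lemma \ref{lem:layer},
\[
\frac12+\int_0^\infty(\rho\chi)''\,\hat\varphi_k(-\rho)\,d\rho\le0 .
\]
The function $(\rho\chi)''$ is supported in $[\rho_1,2\rho_1]$. It has integral $-1$, and its $L^1$ norm does not depend on $\rho_1$. Letting $\rho_1\to0$ gives $\hat\varphi_k(0^-)\ge\frac12$. By \eqref{eq:sum}, equality holds for both values of $k$.

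On $(h_2,0)$ the two concave functions add up to $1$, so both are affine. Suppose $p>q$. Then $\hat\varphi_1$ equals $1$ on $(h_1,h_2)$, and by concavity it is continuous at $h_2$. Hence $\hat\varphi_2(h_2^+)=0$, which gives \eqref{eq:weights}. If $p=q$, exchanging $z_1$ and $z_2$ preserves $m_\epsilon$ and maps $w$ to $-w$. This swaps the two arcs, so $\hat\varphi_1=\hat\varphi_2=\frac12$.
\end{proof}

\subsection{The Size of the Triangle}
It remains to show that the triangle is macroscopic. Write $u=|\zeta|^2$.

\begin{lemma}\label{lem:size}
Let $J$ be a compact subset of $(h_1,0)\setminus\set{h_2}$. Then for $0<\delta<1$,
\[
\limsup_{\epsilon\to0}m_\epsilon(H\in J,\ u\le\delta)\le C_J\,\delta .
\]
Moreover $\limsup_{\epsilon\to0}c_\epsilon<\infty$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, equal to $1$ on $J$, with compact support $J'\subset(h_1,0)\setminus\set{h_2}$. On $\set{H\in J'}$ the functions $D$ and $u/r^2$ are bounded above and below. Take $f=\chi(H)l(u)$ with $l(u)=\log\frac u{u+\delta}$. By \eqref{eq:reduced},
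\[
\frac{\LL f}\Lambda=\chi(H)\,\frac{\delta\,(a(w)-u)}{D(w)\,(u+\delta)}+O\big(\epsilon^2(1+|l(u)|)\big)\mathbf 1_{\set{H\in J'}} .
\]
We claim that the integral of the last term against $m_\epsilon$ tends to $0$. Where $u\ge\epsilon^5$ we have $|l|\le C(1+|\log\epsilon|)$. On the remaining set, the density bound and $\inf c_\epsilon>0$ give
\[
\int_{\set{H\in J',\,u<\epsilon^5}}|l|\,dm_\epsilon\le C\epsilon^{-4}\int_{\set{r^2\le C\epsilon^5}}\frac{1+|\log r|}{r^2}\,dy\to0 .
\]
This proves the claim, and \eqref{eq:stat} yields
\[
\int\chi(H)\,\frac{a(w)}{D(w)}\,\frac\delta{u+\delta}\,dm_\epsilon\le C\delta+o(1).
\]
On $\set{H\in J'}$ the function $a$ is bounded. By Lemma \ref{lem:repel} it is at least $c>0$ outside a set of $m_\epsilon$-measure $o(1)$. The first assertion follows.

Now take $|J|>0$ and $\delta$ so small that $m_\epsilon(H\in J,\ u>\delta)\ge|J|/2$ for small $\epsilon$. Since $\Pi_\epsilon=c_\epsilon(u/D)\,m_\epsilon$ on this set, we get $1\ge c\,c_\epsilon\delta|J|$.
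\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $J$ be as in Lemma \ref{lem:size}. By Lemma \ref{lem:apriori},
\[
\int_{\set{H\in J}}u^2\,dm_\epsilon\le Cc_\epsilon^{-1}\int u\,d\Pi_\epsilon\le C .
\]
Together with Lemma \ref{lem:size}, this shows that on $\set{H\in J}$ the measures $m_\epsilon$ are tight in $\set{0<u<\infty}$, and that $u$ is uniformly integrable. From any sequence $\epsilon\to0$ we can thus extract one along which $c_\epsilon\to c_0\in(0,\infty)$ and $m_\epsilon\to m_0$ on $\set{H\in(h_1,0)\setminus\set{h_2}}$. The shape marginal of $m_0$ is given by Proposition \ref{prop:weights}.

Apply \eqref{eq:stat} to $\Psi(w)g(u)$, where $g\in C_c^\infty(0,\infty)$ and $\Psi$ is smooth with compact support in this range of $H$. Divide by $c_\epsilon$ and let $\epsilon\to0$. Since $V=0$ on the support of $m_0$, we obtain
\[
\int\Psi(w)\,g'(u)\,(a(w)-u)\,\frac u{D(w)}\,dm_0=0 .
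\]
So for almost every $w$ the measure $(a(w)-u)\,u\,m_0(du\,|\,w)$ is a constant multiple of $du$. It is non-negative for $u<a(w)$ and non-positive for $u>a(w)$, so it vanishes. Hence $u=a(w)$ for $m_0$-almost every point.

Since $c_\epsilon$ is bounded, Lemma \ref{lem:outside} shows that $\limsup\Pi_\epsilon(H\notin J)\to0$ as $J$ exhausts $(h_1,0)\setminus\set{h_2}$. Therefore $\Pi_\epsilon$ converges weakly to the probability measure $c_0(a/D)\,m_0$. On $A_k$ its shape marginal is
\[
c_0\,\frac aD\,\varphi_k(H)\,|dH|=c_0\,\varphi_k(H)\,\frac{a^2}{2D}\,d\theta ,
\]
which is $\mu$. By rotation invariance, $\arg\zeta$ is uniform and independent of $(w,u)$. So the limit is the law of $y^{w,\vartheta}(1)$, whatever the subsequence.

By scaling, $y^\epsilon(t_0)$ converges in law to $y^{w,\vartheta}(t_0)$ for each $t_0>0$. After time $t_0$ the limit trajectories stay in the region where the drift is smooth. Gr\"onwall's lemma then gives convergence in law on $[t_0,T]$ for every $T$. On $[0,t_0]$ we have $\E\sup|y^\epsilon|^2\le Ct_0$ by Lemma \ref{lem:apriori}, so we may let $t_0\to0$. Finally $\sum_j\xi_jz_j^\epsilon=\epsilon\sum_j\xi_jB_j$ tends to $0$, and together with $y^\epsilon$ it determines $z^\epsilon$.
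\end{proof}

\subsection{Other Intensities}
Without Gr\"obli's condition the three vortices stay together.

\begin{prop}\label{prop:nonres}
Suppose that no partial sum of $\xi_1,\xi_2,\xi_3$ vanishes and that \eqref{eq:grobli} fails. If $z^\epsilon$ has law $\PP_0^\epsilon$, then $z^\epsilon\to0$ in probability, locally uniformly in time.
\end{prop}

\begin{proof}
The laws $\Pi_\epsilon$ are tight by Lemma \ref{lem:apriori}. Let $\Pi_0$ be a limit point. For these intensities the solutions of \eqref{eq:pv} have no collisions \cite[Proposition 5.2]{GS}, and they do not escape to infinity in finite time because $v\cdot\nabla U$ is bounded. So they define a global flow $\Phi_t$ off $\triangle$. The field $v-y/2$ is then complete as well, with flow $e^{-s/2}\Phi_{e^s-1}$.

By \eqref{eq:stat} with compactly supported test functions, the restriction of $\Pi_0$ to the complement of $\triangle$ is invariant under this flow. Along the flow, $\sum_{j<k}\xi_j\xi_k\log|z_j-z_k|$ changes at the constant non-zero rate $-\frac12\sum_{j<k}\xi_j\xi_k$. A finite invariant measure must therefore vanish, so $\Pi_0$ is carried by $\triangle$.

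Now \eqref{eq:stat} with $f=U^2$ gives
\[
\int U^2\,d\Pi_\epsilon=\int U\,v\cdot\nabla U\,d\Pi_\epsilon+O(\epsilon^2).
\]
The integrand on the right is continuous on $\R^4$, uniformly integrable, and zero on $\triangle$. Hence $U(y^\epsilon(t))\to0$ in probability for each $t$. The process $U(y^\epsilon)$ has bounded drift and its martingale part tends to $0$, so the convergence is locally uniform. The centre of vorticity tends to $0$ as before.
\end{proof}

\section{Random Bursts in a Configuration of Many Vortices}\label{sec:many}

Consider $n$ vortices at distinct points $x_1,\dots,x_n$, with non-zero intensities $\Gamma_1,\dots,\Gamma_n$. Choose any set $\mathcal S$ of indices. For $i\in\mathcal S$, replace the $i$-th vortex by three vortices at $x_i$ whose intensities satisfy \eqref{eq:grobli} and add up to $\Gamma_i$. Let $\mathbf x\in\C^N$ be the resulting configuration. We write $y_i$ for the relative coordinates of the $i$-th triple, and $y_i^{w,\vartheta}$ and $\mu_i$ for its bursts \eqref{eq:burst} and its law \eqref{eq:mu}. These are rescaled and reflected according to the value $\kappa_i$ in \eqref{eq:pq}.

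\begin{thm}\label{thm:many}
For each choice of burst parameters $(w_i,\vartheta_i)_{i\in\mathcal S}$ there is a unique maximal solution $z:(0,\tau)\to\C^N\setminus\triangle$ of \eqref{eq:pv} such that, as $t\downarrow0$,
\begin{equation}\label{eq:asym}
z(t)\to\mathbf x,\qquad y_i(t)=y_i^{w_i,\vartheta_i}(t)+O(t^{3/2})\quad\text{for }i\in\mathcal S .
\end{equation}
Let the parameters be independent, with $w_i$ of law $\mu_i$ and $\vartheta_i$ uniform. Then $\PP^\epsilon_{\mathbf x}$ converges to the law of $z$ in the following sense. Along any sequence $\epsilon\to0$, processes $z^\epsilon$ with laws $\PP^\epsilon_{\mathbf x}$ can be coupled with $z$ so that, for every $T>0$,
\[
\mathbf 1_{\set{T<\tau}}\sup_{t\le T}|z^\epsilon(t)-z(t)|\to0\quad\text{in probability}.
\]
\end{thm}

The existence statement, for one triple and one particular shape, is the main theorem of \cite{GP}. We need all shapes, uniqueness, and stability under noise, and these follow from a single estimate. To lighten the notation we take all $\kappa_i=1$ and omit the index $i$ where possible.

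\subsection{The Equations Near a Burst}
For each triple fix a compact piece of one of its arcs. Let $a_0(H)$ and $\Omega(H)$ be the values of $a$ and $b/a$ on that arc at energy $H$. Near the corresponding bursts, $y/\sqrt t$ has the smooth coordinates
\[
H,\qquad\psi=\arg\zeta,\qquad X=\big(|w|^2-R^2,\ |\zeta|^2/t-a_0(H)\big).
\]
Let $Z\in\C^n$ collect the centres of vorticity of the triples and the positions of the other vortices. The velocity induced on a triple by the rest of the system is smooth, and its contribution to $\dot y$ vanishes at $y=0$. So in the time $s=\log t$, equations \eqref{eq:reduced} and the conservation of $I$ for an isolated triple give
\begin{equation}\label{eq:log}
\begin{aligned}
\frac{dH}{ds}&=O(e^s),&\qquad\frac{d\psi}{ds}&=\Omega(H)+O(|X|)+O(e^s),\\
\frac{dZ}{ds}&=O(e^s),&\qquad\frac{dX}{ds}&=\mathsf M(H)X+O(|X|^2)+O(e^s).
\end{aligned}
\end{equation}
Each term $O(e^s)$ is $e^s$ times a smooth function of $e^{s/2}$ and of all the coordinates. The other remainders are smooth functions of $(H,X)$. The matrix $\mathsf M(H)$ is lower triangular, with both diagonal entries equal to $-1$. By giving a large weight to the first component of $X$, we choose a Euclidean norm in which $\langle X,\mathsf M(H)X\rangle\le-\frac34|X|^2$.

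\begin{lemma}\label{lem:track}
There are $s_0\le-1$ and $\delta,C>0$ with the following property. Let $s_1<s_0$. Consider a solution of the integrated form of \eqref{eq:log} started at time $s_1$, with a continuous error $\mathsf e$ added to the right-hand side and $\mathsf e(s_1)=0$. Suppose that $h=H(s_1)$ is an energy of the chosen piece of arc, and that $|X(s_1)|$, $|Z(s_1)-x|$ and $\norm{\mathsf e}_\infty$ are at most $\delta$. Then the solution stays in the coordinate domain on $[s_1,s_0]$, and
\begin{align*}
|H(s)-h|+|Z(s)-Z(s_1)|&\le C\big(e^s+\norm{\mathsf e}_\infty\big),\\
|X(s)|&\le C\big(e^s+e^{-(s-s_1)/2}|X(s_1)|+\norm{\mathsf e}_\infty\big),\\
|\psi(s)-\psi(s_1)-\Omega(h)(s-s_1)|&\le C\big(e^s+|X(s_1)|+|s_1|\norm{\mathsf e}_\infty\big).
\end{align*}
\end{lemma}

\begin{proof}
Work up to the exit time from a small fixed neighbourhood of the set where $X=0$, $Z=x$ and $H$ is in the chosen range. The first bound is immediate. Let $\tilde X$ be $X$ minus the corresponding component of $\mathsf e$. Then
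\[
\frac d{ds}|\tilde X|\le-\frac12|\tilde X|+C\big(e^s+\norm{\mathsf e}_\infty\big),
\]
which gives the second bound. If $\delta$ and $e^{s_0}$ are small, these two bounds prevent an exit before $s_0$. Inserting them in the equation for $\psi$ gives the third.
\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}
Let $h=H(w)$. In the coordinates above, \eqref{eq:asym} is equivalent to
\begin{equation}\label{eq:asymlog}
|H-h|+|Z-x|+|X|+|\psi-\vartheta-\Omega(h)s|=O(e^s)\qquad\text{as }s\to-\infty .
\end{equation}

\emph{Existence.} Apply Lemma \ref{lem:track} with $\mathsf e=0$ and with the data $H=h$, $Z=x$, $X=0$, $\psi=\vartheta+\Omega(h)s_1$ at time $s_1$. As $s_1\to-\infty$, a subsequence converges locally uniformly to a solution on $(-\infty,s_0]$ that satisfies \eqref{eq:asymlog}.

\emph{Uniqueness.} Take two solutions satisfying \eqref{eq:asymlog}, and denote their differences by $\delta H,\delta Z,\delta X,\delta\psi$. Let $\mathcal E(s)<\infty$ be the supremum of all these differences over $(-\infty,s]$. By \eqref{eq:log},
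\[
|\delta H(s)|+|\delta Z(s)|\le Ce^s\mathcal E(s).
\]
Since $X=O(e^s)$ for both solutions, $\frac d{ds}\delta X=\mathsf M(H)\delta X+O(e^s\mathcal E)$. Hence $|\delta X|\le Ce^s\mathcal E$. Then $\frac d{ds}\delta\psi=O(e^s\mathcal E)$, and so $|\delta\psi|\le Ce^s\mathcal E$. Altogether $\mathcal E(s)\le Ce^s\mathcal E(s)$. The two solutions thus agree near $s=-\infty$, and hence everywhere.

Uniqueness and the uniform bounds of Lemma \ref{lem:track} also show that $z$ depends continuously on the parameters.

\emph{The initial stage of the stochastic motion.} Let $t_\epsilon=\epsilon^3$ and $s_\epsilon=\log t_\epsilon$. Let $\mathbb Q^\epsilon$ be the law of the system in which each triple and each unsplit vortex evolves in isolation. Stop both systems when some vortex has moved by a small fixed distance. Until then their drifts differ by a bounded amount.

For collision-free initial points near $\mathbf x$, Girsanov's theorem bounds the relative entropy of the stopped laws on $[0,t_\epsilon]$ by $Ct_\epsilon/\epsilon^2=C\epsilon$. If the initial point is close enough to $\mathbf x$, then by Lemma \ref{lem:apriori} the $\mathbb Q^\epsilon$-probability of stopping before $t_\epsilon$ is $O(t_\epsilon)$. By Pinsker's inequality, the two laws on $[0,t_\epsilon]$ are therefore at total variation distance $O(\sqrt\epsilon)$. This distance is weakly lower semicontinuous, so the bound also holds from the initial point $\mathbf x$.

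It follows that $\sup_{t\le t_\epsilon}|z^\epsilon(t)-\mathbf x|\to0$ in probability. Under $\mathbb Q^\epsilon$ the variables $y_i(t_\epsilon)/\sqrt{t_\epsilon}$ are independent and rotation invariant, and they converge in law by Theorem \ref{thm:three}. By rotation invariance, the phases
\[
\vartheta^\epsilon=\psi(s_\epsilon)-\Omega(H(s_\epsilon))\,s_\epsilon\in\T
\]
are independent and uniform, conditionally on the shapes and sizes. Hence under $\PP^\epsilon_{\mathbf x}$ the variables $(w(s_\epsilon),\vartheta^\epsilon,X(s_\epsilon))$ of all the triples converge jointly in law to $(w,\vartheta,0)$. By Skorokhod's theorem we may assume that they converge almost surely.

\emph{Convergence.} Up to an event of arbitrarily small probability, the limit shapes lie in the interiors of fixed compact pieces of the arcs. After time $s_\epsilon$, and as long as it stays in the coordinate domain, $z^\epsilon$ satisfies \eqref{eq:log} with an error $\mathsf e$. By It\^o's formula, $\mathsf e$ is a stochastic integral in the time $s$ with integrand $O(\epsilon)$, plus a drift $O(\epsilon^2)$. So in probability
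\[
\norm{\mathsf e}_\infty=O\big(\epsilon|s_\epsilon|^{1/2}+\epsilon^2|s_\epsilon|\big),\qquad\text{and hence}\quad|s_\epsilon|\norm{\mathsf e}_\infty\to0 .
\]
Every subsequence has a further subsequence along which all these convergences hold almost surely. Along it, Lemma \ref{lem:track} with $s_1=s_\epsilon$ shows that the paths are precompact on compact subsets of $(-\infty,s_0]$. It also shows that every limit point solves \eqref{eq:log} and satisfies \eqref{eq:asymlog}. By uniqueness the limit is $z$.

The same bounds give $|z^\epsilon(t)-\mathbf x|\le C\sqrt t+o(1)$ on $[t_\epsilon,e^{s_0}]$, so the convergence is uniform on $[0,e^{s_0}]$. On $[e^{s_0},T]$ with $T<\tau$ it follows from Gr\"onwall's lemma. \qed

\section{Weak Solutions to Euler's Equations Selected by the Noise}\label{sec:weak}

\subsection{Intrinsic Stochasticity}
Following \cite{Schochet,GP}, a weakly* continuous curve of finite sums of Dirac masses $\omega_t$ is a \emph{point vortices solution} of Euler's equations if, for all $\phi\in C_c^\infty(\R^2)$,
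\begin{equation}\label{eq:weak}
\langle\phi,\omega_t-\omega_0\rangle=\frac12\int_0^t\iint_{x\ne x'}\big(\nabla\phi(x)-\nabla\phi(x')\big)\cdot K(x-x')\,\omega_s(dx)\,\omega_s(dx')\,ds .
\end{equation}

\begin{cor}\label{cor:euler}
Let $\omega_0=\sum_i\Gamma_i\delta_{x_i}$, and let $\mathcal S\neq\emptyset$. In the sense of Theorem \ref{thm:many}, the measures $\omega_t^\epsilon=\sum_j\xi_j\delta_{z_j^\epsilon(t)}$ converge in law to a random point vortices solution $\omega$ on $[0,\tau)$. All of them start exactly from $\omega_0$, and the law of $\omega$ has no atoms.
\end{cor}

\begin{proof}
On $[t_0,t]\subset(0,\tau)$, identity \eqref{eq:weak} is \eqref{eq:pv} after symmetrisation. Its integrand is bounded, so we may let $t_0\downarrow0$. By \eqref{eq:asym}, the curve $\omega$ determines the energies $H(w_i)$, and their laws have densities.
\end{proof}

The corollary applies in particular to the configuration reached at a collapse of three vortices. Noise that acts from the collapse time onwards therefore does select a continuation in law, namely a burst with a new random energy. Noise that acts during the approach deflects the triangle at size $\sqrt\epsilon$, and then the energy is retained and the law does not converge in general \cite{GV}.

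\subsection{Residual Diffusivity}
By scaling, Theorem \ref{thm:three} also describes the long-time behaviour from an arbitrary initial triangle.

\begin{cor}\label{cor:residual}
Let three intensities be as in \eqref{eq:pq}, and let $x\in\C^3$ be arbitrary. Under $\PP^\epsilon_x$, as first $t\to\infty$ and then $\epsilon\to0$, $z(t)/\sqrt t$ converges in law to the random burst of Theorem \ref{thm:three} at time $1$. Moreover
\[
\lim_{\epsilon\to0}\ \lim_{t\to\infty}\frac1t\,\E|z_1(t)-z_2(t)|^2=|\kappa|\int a\,d\mu>0 .
\]
\end{cor}

\begin{proof}
The law of $z(t)/\sqrt t$ under $\PP^\epsilon_x$ is that of $z(1)$ under $\PP^\epsilon_{x/\sqrt t}$. Now use the weak continuity in the initial point, Theorem \ref{thm:three}, and the moment bounds of Lemma \ref{lem:apriori}.
\end{proof}

Thus the effective diffusivity does not vanish with the noise. This holds even for the initial triangles whose deterministic motion is bounded.

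For $p=q=\frac12$ and $w=Re^{i\theta}$ we have $R^2=\frac34$, $S=3$, and
\[
|F|^2=\frac6{5-3\cos2\theta},\qquad a=\frac{-3\sin2\theta}{5-3\cos2\theta}.
\]
The intensities $\frac23\Gamma,\frac23\Gamma,-\frac13\Gamma$ correspond to $\kappa=2\Gamma/3\pi$. Formulas \eqref{eq:symlaw} and \eqref{eq:symrate} then follow from
\[
\int_0^\pi\frac{\sin^2\phi}{5-3\cos\phi}\,d\phi=\frac\pi9,\qquad
\int_0^\pi\frac{\sin^3\phi}{(5-3\cos\phi)^2}\,d\phi=\frac{20\log2-12}{27}.
\]

\subsection{Dissipation of Energy}
As in \cite{GP}, the energy of a configuration of distinct vortices is $\mathcal H=-\frac1{2\pi}\sum_{j\ne k}\xi_j\xi_k\log|z_j-z_k|$.

\begin{prop}
For the solution of Corollary \ref{cor:euler}, almost surely and for all $0<t<\tau$,
\[
\mathcal H(\omega_t)-\mathcal H(\omega_0)=4\pi\sum_{i\in\mathcal S}\kappa_i^2\,p_iq_i\,H(w_i)<0 .
\]
\end{prop}

\begin{proof}
The energy is constant on $(0,\tau)$. As $t\downarrow0$, the interactions between vortices that start at different points converge to $\mathcal H(\omega_0)$. The interactions inside a triple add up to $4\pi\kappa^2pq\,H(w(t))$, and $w(t)$ converges to the shape of the burst. By Lemma \ref{lem:circle}, $H<0$ on $A_1\cup A_2$.
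\end{proof}

The zero-noise limit therefore loses a random positive amount of energy at time $0$, and the law of this amount is explicit.

\begin{rmk}
The noise enters \eqref{eq:mu} through the factor $S$, and we do not claim that other perturbations select the same law. We also leave open the case of four or more vortices started from one point. If $\sum_{j<k}\xi_j\xi_k=0$ the energy is still a scale invariant local martingale, but the motion of the shape on an energy level is no longer one-dimensional.
\end{rmk}

\appendix
\section{Proofs of Technical Lemmas}\label{app}

\subsection*{Proof of Lemma \ref{lem:circle}}
We have $z_3-z_1=\zeta(w+q)$, $z_3-z_2=\zeta(w-p)$, and
\[
wF=1+\frac{pq}{w-p}-\frac{pq}{w+q}.
\]
So \eqref{eq:pv} gives $\dot\zeta=i\,\overline{wF}/\bar\zeta$ and $\dot z_3=i\bar F/\bar\zeta$. Since $pz_1+qz_2-pqz_3$ is constant, $\dot\eta=R^2\dot z_3$. These identities imply \eqref{eq:reduced} and $\frac d{dt}|\eta|^2=R^2a$, so $I$ is conserved. Also $\dot H=\re(F\dot w)=0$.

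Since $R^2-p^2=q$ and $R^2-q^2=p$, the circle $|w|=R$ surrounds $p$ and $-q$. For $|w_0|<|w|$ one has $\re\frac w{w-w_0}>\frac12$, so $b>\frac12$ on the circle. There $\frac{dH}{d\theta}=\re(iwF)=-a/2$. The formula
\[
a=-\frac{2pq\,(2\re w-p+q)\im w}{|w-p|^2\,|w+q|^2}
\]
gives the zeros and the sign of $a$. At $e_\pm$ both $|w-p|$ and $|w+q|$ equal $1$, so $H=0$. Next,
\[
h_1-h_2=2pq\Big(\frac{\artanh(q/R)}q-\frac{\artanh(p/R)}p\Big),
\]
and $x\mapsto\artanh(x)/x$ is strictly increasing on $(0,1)$. Hence $h_1\le h_2$, with equality only for $p=q$. Finally, using $(R-p)(R+p)=q$, $R+q>1$ and $R<1$,
\[
h_1-h_*=p\log\frac{R+q}p-q\log(R+p)>p\log\frac1p-qp\ge0 .\qed
\]

\subsection*{Proof of Lemma \ref{lem:conformal}}
Let $G=H+i\Theta$, so that $G'=F$. The function $e^G=(w+q)^p(w-p)^q$ is single-valued off the segment $[-q,p]$, and it is asymptotic to $w$ at infinity. On the segment we have $H\le h_*$. So $e^G$ is a proper holomorphic map from $\set{H>h_*}\cup\set\infty$ onto the exterior of the disc of radius $e^{h_*}$ in the Riemann sphere. It has a single pole, which is simple, so it is biholomorphic.

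By \eqref{eq:reduced}, $\dot G=F\dot w=i\Lambda V$. Moreover $\Delta_w=|F|^2(\partial_H^2+\partial_\Theta^2)$. Together these give $\LL=\Lambda\A_\epsilon$. Conjugating $w$ preserves $H$ and $V$ and changes the sign of $\Theta$, so $V$ is even in $\Theta$.

On the circle $dG/d\theta=iwF=-a/2+ib$. Since $b>0$, the circle is a graph $H=\gamma(\Theta)$ with $\gamma'=-a/2b$. The function $V$ vanishes exactly on this graph, with non-zero gradient, and it is negative for large $H$. This gives the factorisation. \qed

\subsection*{Proof of Lemma \ref{lem:repel}}
The statement is local in $h$. We may thus assume that the zeros of $Y$ form finitely many smooth curves, alternately attracting and repelling, and that all bounds are uniform on $J$.

Choose a smooth $\varpi>0$ such that $\int\varpi|Y|\,d\alpha=1$ over each arc between two consecutive zeros. For instance, take a small constant plus suitable $h$-dependent multiples of bump functions supported inside the arcs. Then there is a smooth $P:J\times\T\to[0,1]$ with $\partial_\alpha P=\varpi Y$, which equals $0$ exactly on the repelling curves and $1$ exactly on the attracting ones. It satisfies
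\[
Y\partial_\alpha P\ge cP(1-P),\qquad|\nabla P|^2\le CP .
\]
Write $\Delta_\iota=\partial_h^2+\iota\partial_\alpha^2$. On a repelling curve the Hessian of $P$ is a positive multiple of $\nabla Y\otimes\nabla Y$. Since $\partial_hY\neq0$ there, we have $\Delta_\iota P\ge c$ on $\set{P\le\delta}$ for some $0<\delta\le\frac12$.

Let $\sigma=\sigma_n$, $\mathcal B=Y\partial_\alpha+\frac{\sigma^2}2\Delta_\iota$ and $P_\sigma=P+M\sigma^2$. Then
\[
\mathcal B\log P_\sigma=\frac{Y\partial_\alpha P+\frac{\sigma^2}2\Delta_\iota P}{P_\sigma}-\frac{\sigma^2}2\,\frac{(\partial_hP)^2+\iota(\partial_\alpha P)^2}{P_\sigma^2}.
\]
The last term is at most $CP/(MP_\sigma)$ in absolute value. Fix $M$ large. Then $\mathcal B\log P_\sigma\ge c$ on $\set{P\le\delta}$. On $\set{P\ge\delta}$ the second order terms are $O(\sigma^2)$. So $\mathcal B\log P_\sigma\ge c(1-P)-C\sigma^2$ everywhere.

Now use the test function $\chi(h)\log P_\sigma$, with $0\le\chi\in C_c^\infty(J)$. The terms containing derivatives of $\chi$ are bounded by $C\sigma^2\big(|\log P_\sigma|+\sqrt P/P_\sigma\big)\le C\sigma$. Hence $\int\chi\,(1-P)\,d\nu_n\le C\sigma_n\to0$. \qed

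\end{document}
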